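\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cF}{\mathscr{F}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

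\title[Superadiabatic projectors from a Riccati equation]{Superadiabatic projectors from a single Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of Benedetto, Fermanian Kammerer, Raymond and Vacelet on the existence and uniqueness of superadiabatic projectors for unbounded, possibly non-selfadjoint, operator-valued symbols. The two relations that define the projector are merged into one Riccati equation. This equation has exactly one formal solution with the prescribed principal term, and uniqueness forces the solution to satisfy both relations. No compatibility condition and no contour integral is needed. We also show that the assumption on the domain has to be understood uniformly in phase space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and context}

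This article is concerned with the construction of superadiabatic projectors. Given a semiclassical operator $H^w$ with operator-valued symbol, and an isolated part of the spectrum of its principal symbol, one looks for a pseudodifferential projector that commutes with $H^w$ to all orders in $h$. Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite{BFRV} construct it in a general framework and use it to study magnetic Laplacians. Our purpose is to prove their main theorem in a simpler way.

At the level of formal symbols, one has two equations for one unknown, namely $P^2=P$ and $[H,P]=0$. When $H$ takes bounded values, we replace them by the single equation
\begin{equation}\label{eq:model}
i[H,P]=P^2-P\,.
\end{equation}
Its linearization is invertible, so it has exactly one solution $P$ with the prescribed principal term. But $(H-i)P(H-i)^{-1}$ is also such a solution. Therefore $P$ commutes with $H$, and both sides of \eqref{eq:model} vanish. In the general case, we run the same argument with the Cayley transform of $H$.

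\subsection{Superadiabatic projectors}

Let $\cA$ and $\cB$ be Hilbert spaces, the first being continuously embedded in the second. For a Banach space $E$, let $S(E)$ be the space of smooth maps $\R^{2d}\to E$ that are bounded together with all their derivatives. A symbol $a$ depending on a small parameter $h>0$ is \emph{admissible} if there are $a_j\in S(E)$, independent of $h$, such that $a-\sum_{j<n}h^ja_j=\cO(h^n)$ in $S(E)$ for every $n$. The semiclassical Weyl quantization of an operator-valued symbol $a$ is written $a^w$, and $\Pi_0^\perp$ stands for $1-\Pi_0$.

Fix an admissible symbol $H\sim\sum_{j\geq0}h^jH_j$ in $S(\cL(\cA,\cB))$. The hypotheses are those of \cite[Assumption 1.1]{BFRV}, and they concern $H_0$ only.

\begin{assumption}\label{as:main}
There are $\delta>0$ and real numbers $m\leq M$ with the following properties.
\begin{enumerate}[\rm (i)]
\item Each $H_0(x,\xi)$ is selfadjoint on $\cB$, with domain $\cA$.
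\item Its spectrum is the union of two sets $\sigma_0(x,\xi)$ and $\sigma_1(x,\xi)$ at distance greater than $\delta$, and the projector $\Pi_0=\mathbf 1_{\sigma_0}(H_0)$ belongs to $S(\cL(\cB,\cA))$.
\item Each $\sigma_0(x,\xi)$ is contained in $[m,M]$.
\end{enumerate}
\end{assumption}

By (i), the norm of $\cA$ is equivalent to the graph norm of $H_0(x,\xi)$:
\begin{equation}\label{eq:graph}
\forall u\in\cA\,,\qquad \|u\|_{\cA}\leq C\,\|(H_0(x,\xi)\pm i)u\|_{\cB}\,.
\end{equation}
\emph{We understand \textup{(i)} in the uniform sense, that is, with $C$ independent of $(x,\xi)$.} This is automatic when $\cA=\cB$. It is not written in \cite{BFRV}, but it is needed there for the bounds on the derivatives of the resolvent in the proof of Corollary~A.2. It cannot be omitted: the theorem below is false without it (Remark~\ref{rem:counter}). Remark~\ref{rem:pointwise} describes what our proof gives in that case.

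We can now state the main result, which is \cite[Theorem 1.2]{BFRV}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:main}, there is an admissible symbol $\Pi\in S(\cL(\cB,\cA))$, with principal symbol $\Pi_0$, such that
\[
\Pi^w\Pi^w-\Pi^w=r^w\qquad\text{and}\qquad [H^w,\Pi^w]=\tilde r^w\,,
\]
where $r=\cO(h^\infty)$ in $S(\cL(\cB,\cA))$ and $\tilde r=\cO(h^\infty)$ in $S(\cL(\cA,\cB))$. Any two such symbols differ by $\cO(h^\infty)$. When $H$ is selfadjoint, $\Pi$ can be taken selfadjoint.
\end{theorem}

Results of this type stem from the Born--Oppenheimer approximation and from adiabatic theory; see \cite{Nenciu} and the historical accounts in \cite{PST,BFRV}. The proofs known to us follow two routes.

The first one is that of Emmrich and Weinstein \cite[Proposition 2.1]{EW}. It is followed in \cite{BFRV}, and a related iteration was recently used for lattice models in \cite{CPT}. One corrects separately the diagonal and off-diagonal blocks of the symbol with respect to $\Pi_0$. The equations are overdetermined, so compatibility relations must be checked at each order.

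The second one, see Sj\"ostrand \cite{Sjostrand}, Nenciu and Sordoni \cite{NS}, and Panati, Spohn and Teufel \cite[Lemma 2.3]{PST}, defines the projector as the Riesz integral of a formal resolvent. One chooses contours locally in phase space, estimates a parametrix along them, obtains $P^2=P$ from a double integral, and glues the local results. Uniqueness calls for a separate argument, which in \cite{PST} is the block induction of the first route.

The proof below has one induction, which meets no obstruction and gives existence and uniqueness together. Commutation, idempotency and selfadjointness are then all consequences of uniqueness. Apart from the standard symbolic calculus and the spectral theorem, we only use the Sylvester equation for two bounded normal operators, which is solved in a few lines in the appendix.

Matrix equations of the form $XA-AX=f(X)$ have been studied for their own sake. Burde \cite{Burde} notes, for $f(X)=X^p$, that invertible matrices commuting with $A$ act on the solutions by conjugation, and Bourgeois \cite{Bourgeois} describes cases in which the solutions commute with $A$. We are not aware of an earlier use of such an equation to construct superadiabatic projectors.

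\subsection{Two consequences}

The spectral applications of \cite{BFRV} rely on two further statements, Proposition~1.3 and Theorem~1.5 of that article. Each has its own induction there, and each follows here from a short algebraic argument.

\begin{proposition}\label{prop:orth}
Consider two disjoint parts of the spectrum of $H_0$, both as in Assumption~\ref{as:main}. The associated symbols $\Pi$ and $\widetilde\Pi$ satisfy $\Pi^w\widetilde\Pi^w=\cO(h^\infty)$.
\end{proposition}

\begin{proposition}\label{prop:fact}
In addition to Assumption~\ref{as:main}, suppose that $\Pi_0=(u_0,\cdot)_{\cB}\,u_0$ with $u_0\in S(\cB)$ and $\|u_0\|_{\cB}=1$. Then there are admissible $\ell,L\in S(\cL(\cB,\C))$ with
\[
L^w(\ell^w)^*=\mathrm{Id}+\cO(h^\infty)\,,\qquad (\ell^w)^*L^w=\Pi^w+\cO(h^\infty)\,,
\]
and one can take $L=\ell$ when $H$ is selfadjoint.
\end{proposition}

The boundedness of the derivatives of $u_0$ is implicit in \cite{BFRV}, where $(u_0,\cdot)_{\cB}$ is the principal symbol of $\ell$ and $L$.

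\subsection{Overview of the article}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}, which ends with a discussion of the assumptions. Propositions~\ref{prop:orth} and~\ref{prop:fact} are proved in Section~\ref{sec:properties}. Appendix~\ref{sec:sylvester} treats the Sylvester equation.

\section{Superadiabatic projectors}

\subsection{Construction of the projectors}\label{sec:construction}

\subsubsection{Formal symbols}\label{sec:formal}

Let $\cF(E,F)$ be the space of formal series $a=\sum_{j\geq0}h^ja_j$ with $a_j\in S(\cL(E,F))$. When the spaces match, the Moyal product of two such series is
\[
a\circledast b=\sum_{\alpha,\beta\in\N^d}\Big(\frac h{2i}\Big)^{|\alpha|+|\beta|}\frac{(-1)^{|\alpha|}}{\alpha!\,\beta!}\,(\partial_x^\alpha\partial_\xi^\beta a)(\partial_\xi^\alpha\partial_x^\beta b)\,.
\]
It is associative and its principal term is $a_0b_0$. For Hilbert spaces, $(a\circledast b)^*=b^*\circledast a^*$.

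We use two standard facts to pass from formal series to operators; see \cite[Chapitre~2]{Keraval}, or \cite[Chapter~4]{Zworski} for scalar symbols.
\begin{enumerate}[\rm (a)]
\item \emph{Borel's lemma.} Every formal series is the expansion of an admissible symbol $\sum_j\chi(h/\eps_j)h^ja_j$, where $\chi$ is a real cutoff function and $\eps_j\to0$.
\item \emph{Composition.} If $a$ and $b$ are admissible and composable, then $a^wb^w$ has a unique Weyl symbol. This symbol is admissible, and its expansion is the Moyal product of the expansions of $a$ and $b$.
\end{enumerate}
We also recall the usual parametrix construction.

\begin{lemma}\label{lem:inverse}
Let $E,F$ be Banach spaces. Assume that $a_0\in S(\cL(E,F))$ is bijective at each point, with uniformly bounded inverse. Then $a_0^{-1}\in S(\cL(F,E))$, and every $a\in\cF(E,F)$ with principal term $a_0$ has a two-sided Moyal inverse in $\cF(F,E)$.
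\end{lemma}

\begin{proof}
Inversion is smooth, and iterating $\partial(a_0^{-1})=-a_0^{-1}(\partial a_0)a_0^{-1}$ bounds all the derivatives. Both $a\circledast a_0^{-1}$ and $a_0^{-1}\circledast a$ have principal term $1$, so they are inverted by a formal geometric series. Thus $a$ has a right inverse and a left inverse.
\end{proof}

From now on we omit $\circledast$: products, commutators and inverses of formal series are taken in the Moyal sense, while their coefficients are multiplied pointwise. We identify $H$ with its expansion, and we regard $\cF(\cB,\cA)$ as a subspace of the algebra $\cF=\cF(\cB,\cB)$.

\subsubsection{The Riccati equation}

By \eqref{eq:graph} and Lemma~\ref{lem:inverse}, the series $H\pm i\in\cF(\cA,\cB)$ are invertible. We set
\[
G=(H-i)^{-1}\in\cF(\cB,\cA)\,,\qquad U=(H+i)G=1+2iG\in\cF\,.
\]
The Cayley transform $U$ is invertible in $\cF$, and $U_0=c(H_0)$ with $c(t)=\frac{t+i}{t-i}$. Let $\rho=\max_{s\in[m,M]}|s-i|$. For $s\in\sigma_0$ and $t\in\sigma_1$, the inequality $|t-i|\leq\rho+|s-t|$ gives
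\begin{equation}\label{eq:gap}
|c(s)-c(t)|=\frac{2|s-t|}{|s-i|\,|t-i|}\geq\frac{2\delta}{\rho(\rho+\delta)}=:\eta\,.
\end{equation}
Hence the closures $\Sigma_0$ and $\Sigma_1$ of $c(\sigma_0)$ and $c(\sigma_1)$ are subsets of the unit circle at distance at least $\eta$. The factor $3$ below is chosen larger than the diameter of this circle.

\begin{proposition}\label{prop:riccati}
There is exactly one $P\in\cF$ such that
\begin{equation}\label{eq:riccati}
[U,P]=3(P^2-P)\,,\qquad P_0=\Pi_0\,.
\end{equation}
It satisfies $[U,P]=0$ and $P^2=P$.
\end{proposition}

\begin{proof}
The equation holds at order $h^0$. At order $h^n$, $n\geq1$, it reads $\cT P_n=Y_n$, where $Y_n\in S(\cL(\cB))$ is determined by $U$ and $P_0,\dots,P_{n-1}$, and where, for $X\in\cL(\cB)$,
\[
\cT X=[U_0,X]-3(\Pi_0X+X\Pi_0-X)=(U_0-3\Pi_0)X-X(U_0-3\Pi_0^\perp)\,.
\]
At each point $(x,\xi)$, the operators $U_0-3\Pi_0$ and $U_0-3\Pi_0^\perp$ are functions of $H_0$. They are normal, of norm at most $4$, and their spectra are
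\[
(\Sigma_0-3)\cup\Sigma_1\qquad\text{and}\qquad\Sigma_0\cup(\Sigma_1-3)\,.
\]
These two sets are at distance at least $\min(1,\eta)$. By Lemma~\ref{lem:sylvester}, $\cT(x,\xi)$ is bijective on $\cL(\cB)$, with uniformly bounded inverse. Since $\cT$ is a symbol with values in $\cL(\cL(\cB))$, so is $\cT^{-1}$, by Lemma~\ref{lem:inverse}. The recursion $P_n=\cT^{-1}Y_n$ therefore defines the one and only solution of \eqref{eq:riccati}.

Conjugation by $U$ is an automorphism of $\cF$ that fixes $U$, and $U_0\Pi_0U_0^{-1}=\Pi_0$. So $UPU^{-1}$ also solves \eqref{eq:riccati}, whence $UPU^{-1}=P$. Thus $[U,P]=0$, and \eqref{eq:riccati} gives $P^2=P$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $P$ be given by Proposition~\ref{prop:riccati}. It remains to go back from $U$ to $H$.

\smallskip
\emph{The series $P$ belongs to $\cF(\cB,\cA)$.} We have $|c-1|\geq2/\rho$ on $\sigma_0$ and $|c|=1$ on $\sigma_1$. Hence $U_0-\Pi_0$ has a uniformly bounded inverse, and $U-P$ is invertible in $\cF$ by Lemma~\ref{lem:inverse}. From $P(U-P)=(U-1)P=2iGP$, we get
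\[
P=2i\,GP(U-P)^{-1}\in\cF(\cB,\cA)\,.
\]

\emph{Existence and uniqueness.} For every $Q\in\cF(\cB,\cA)$, we have
\[
[U,Q]=2i[G,Q]=-2i\,G[H,Q]G\,.
\]
Since $G$ is invertible, $[U,Q]=0$ if and only if $[H,Q]=0$ in $\cF(\cA,\cB)$. Consequently, $P$ solves
\begin{equation}\label{eq:formal}
Q^2=Q\,,\qquad[H,Q]=0\,,\qquad Q_0=\Pi_0\,.
\end{equation}
Conversely, any solution $Q\in\cF(\cB,\cA)$ of \eqref{eq:formal} solves \eqref{eq:riccati}, and so equals $P$. By~(b), an admissible symbol $\Pi\in S(\cL(\cB,\cA))$ has the properties required in the theorem exactly when its expansion solves \eqref{eq:formal}, that is, when its expansion is $P$. Such a symbol exists by~(a), and it is unique modulo $\cO(h^\infty)$.

\smallskip
\emph{The selfadjoint case.} Let $\iota:\cA\to\cB$ be the embedding, and take adjoints in the sense of bounded operators between Hilbert spaces. If $H$ is selfadjoint, each $H_j$ is symmetric on $\cA$, which means that $H^*\iota=\iota^*H$. Then $(H\pm i)^*(H\pm i)=H^*H+\iota^*\iota$ does not depend on the sign, so that
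\[
U^*U=G^*(H-i)^*(H-i)G=1\,.
\]
Now $P^*$ is an idempotent of $\cF$ with principal term $\Pi_0$, and it commutes with $U^*=U^{-1}$. It thus solves \eqref{eq:riccati}, and $P^*=P$. The sum in~(a) is then selfadjoint on $\cB$ term by term. \qed

\subsubsection{Remarks and comments}

\begin{remark}[Bounded symbols]
When $\cA=\cB$, one can dispense with the Cayley transform and solve \eqref{eq:model} directly. Its linearization is
\[
X\mapsto(iH_0-\Pi_0)X-X(iH_0-\Pi_0^\perp)\,,
\]
and the spectra $(i\sigma_0-1)\cup i\sigma_1$ and $i\sigma_0\cup(i\sigma_1-1)$ are at distance at least $\min(1,\delta)$. As above, there is a unique solution with principal term $\Pi_0$. Conjugation by $H-i$ shows that it satisfies \eqref{eq:formal}. If $H^*=H$, then \eqref{eq:model} is invariant under $P\mapsto P^*$, so $P^*=P$. Together with (a) and (b), this is the whole proof in that case.
\end{remark}

\begin{remark}[Uniformity in \eqref{eq:graph} cannot be omitted]\label{rem:counter}
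Let $d=1$ and $\cB=\ell^2(\N)$, with canonical basis $(e_n)_{n\geq0}$. Let $De_n=ne_n$, and let $\cA$ be the domain of $D$ with its graph norm. With $\Pi_0=(e_0,\cdot)e_0$ and $v=\sum_{n\geq1}n^{-1}e_n$, consider $H=H_0+hH_1$, where
\[
H_0(x,\xi)=\Pi_0^\perp+\frac{D}{1+x^2}\,,\qquad H_1=(e_0,\cdot)\,v+(v,\cdot)\,e_0\,.
\]
Condition (i) holds at each point, and (ii) and (iii) hold with $\sigma_0=\{0\}$ and $\delta=\frac12$. Suppose that $\Pi$ is as in Theorem~\ref{thm:main}. Since $\Pi_0$ is constant, the commutation relation at order $h$ is $[H_0,\Pi_1]+[H_1,\Pi_0]=0$. Applied to $e_0$, it gives $H_0\Pi_1e_0=-v$. Therefore
\[
\|D\,\Pi_1(x,\xi)e_0\|_{\cB}^2=\sum_{n\geq1}\Big(1+\frac n{1+x^2}\Big)^{-2}\longrightarrow+\infty\qquad\text{as }|x|\to\infty\,,
\]
which contradicts $\Pi_1\in S(\cL(\cB,\cA))$.
\end{remark}

\begin{remark}[What holds without uniformity]\label{rem:pointwise}
Suppose that (i) only holds pointwise. The maps $(H_0\pm i)^{-1}$ are continuous with values in $\cL(\cB,\cA)$, so \eqref{eq:graph} is uniform on every ball. The Moyal product is local, so the formal part of our proof applies on every ball, and the solutions agree by uniqueness. Hence \eqref{eq:formal} still has exactly one formal solution with coefficients in $C^\infty(\R^{2d},\cL(\cB,\cA))$, and it is selfadjoint if $H$ is. The conclusion of Theorem~\ref{thm:main} then holds if and only if these coefficients belong to $S(\cL(\cB,\cA))$. In particular, our construction yields the superadiabatic projector whenever there is one.
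\end{remark}

\subsection{Properties of the projectors}\label{sec:properties}

By (a) and (b), it suffices to argue with formal series. Note that an idempotent $R\in\cF$ with $R_0=0$ vanishes, since $R=R^n$ is divisible by $h^n$ for every $n$.

\subsubsection{Orthogonality: proof of Proposition~\ref{prop:orth}}

Let $P$ and $\widetilde P$ be the expansions of $\Pi$ and $\widetilde\Pi$, and set $J=1-2\widetilde P$. Then $J^2=1$, $J$ commutes with $U$, and $J_0$ commutes with $\Pi_0$. So $JPJ$ solves \eqref{eq:riccati} and equals $P$. Thus $P$ and $\widetilde P$ commute, and $P\widetilde P$ is an idempotent with principal term $\Pi_0\widetilde\Pi_0=0$. It follows that $P\widetilde P=0$. \qed

\subsubsection{Factorization: proof of Proposition~\ref{prop:fact}}

We use the square root normalization that is classical for pairs of projectors \cite[Chapter I, \S4.6]{Kato}. View $\lambda=(u_0,\cdot)_{\cB}$ as an element of $\cF(\cB,\C)$. The scalar series $a=\lambda P\lambda^*$ has principal term $1$, so $b=\sum_{n\geq0}\binom{-1/2}{n}(a-1)^n$ is well defined and $bab=1$. Define $L$ and $\ell$ by
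\[
L=b\lambda P\,,\qquad\ell^*=P\lambda^*b\,.
\]
Then $L\ell^*=bab=1$. We conclude as in \cite{BFRV}. The series $Q=\ell^*L$ satisfies $Q^2=PQ=QP=Q$ and $Q_0=\Pi_0$. Hence $P-Q$ is an idempotent with zero principal term, and $Q=P$. If $P^*=P$, then $b^*=b$ and $L=\ell$. \qed

\appendix

\section{The Sylvester equation}\label{sec:sylvester}

The next lemma is classical, and a sharper bound is due to Bhatia, Davis and McIntosh \cite{BDM}. We include a proof. It cuts the spectrum of $K_0$ into small pieces, and treats each of them by the usual argument for spectra separated by a circle (see \cite{BR}). The two spectra may be interlaced, as Assumption~\ref{as:main} allows.

\begin{lemma}\label{lem:sylvester}
Let $K_0$ and $K_1$ be bounded normal operators on $\cB$ with $\|K_0\|\leq R$ and $\dist(\spec K_0,\spec K_1)\geq\eps>0$. Then $X\mapsto K_0X-XK_1$ is bijective on $\cL(\cB)$, and the norm of its inverse is bounded in terms of $R$ and $\eps$ only.
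\end{lemma}

\begin{proof}
Partition the disc $\{|z|\leq R\}$ into $N=N(R,\eps)$ Borel sets of diameter at most $\eps/2$. For each set that meets $\spec K_0$, choose a point $z_j$ of the intersection, and let $E_j$ be the corresponding spectral projector of $K_0$. By the spectral theorem,
\[
\sum_jE_j=1\,,\qquad\|(K_0-z_j)E_j\|\leq\frac\eps2\,,\qquad\|(K_1-z_j)^{-1}\|\leq\frac1\eps\,.
\]
The equation $K_0X-XK_1=Y$ is equivalent to the following independent equations for the components $X_j=E_jX$:
\[
X_j=\big((K_0-z_j)X_j-E_jY\big)(K_1-z_j)^{-1}\,.
\]
The right-hand side is a contraction of ratio at most $\frac12$ on the Banach space $E_j\cL(\cB)$. So there is a unique solution $X_j$, and $\|X_j\|\leq2\|Y\|/\eps$. Summing over $j$ gives a unique $X$, with $\|X\|\leq2N\|Y\|/\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFRV}
L.~Benedetto, C.~Fermanian Kammerer, N.~Raymond, and \'E.~Vacelet.
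The superadiabatic projectors method applied to the spectral theory of magnetic operators.
arXiv:2501.14388, 2025.

\bibitem{BDM}
R.~Bhatia, C.~Davis, and A.~McIntosh.
Perturbation of spectral subspaces and solution of linear operator equations.
\emph{Linear Algebra Appl.}, 52/53:45--67, 1983.

\bibitem{BR}
R.~Bhatia and P.~Rosenthal.
How and why to solve the operator equation $AX-XB=Y$.
\emph{Bull. London Math. Soc.}, 29:1--21, 1997.

\bibitem{Bourgeois}
G.~Bourgeois.
The matrix equation $XA-AX=f(X)$ when $A$ is diagonalizable.
arXiv:1407.8468, 2014.

\bibitem{Burde}
D.~Burde.
On the matrix equation $XA-AX=X^p$.
\emph{Linear Algebra Appl.}, 404:147--165, 2005.

\bibitem{CPT}
H.~D. Cornean, G.~Peluso, and M.~H. Thorn.
Almost invariant subspaces in the topologically non-trivial setting: a pedestrian approach.
arXiv:2610.16393, 2026.

\bibitem{EW}
C.~Emmrich and A.~Weinstein.
Geometry of the transport equation in multicomponent WKB approximations.
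\emph{Comm. Math. Phys.}, 176:701--711, 1996.

\bibitem{Kato}
T.~Kato.
\emph{Perturbation theory for linear operators}.
Springer, second edition, 1976.

\bibitem{Keraval}
P.~Keraval.
\emph{Formules de Weyl par r\'eduction de dimension: application \`a des Laplaciens \'electromagn\'etiques}.
PhD thesis, Universit\'e de Rennes~1, 2018.

\bibitem{Nenciu}
G.~Nenciu.
Linear adiabatic theory. Exponential estimates.
\emph{Comm. Math. Phys.}, 152:479--496, 1993.

\bibitem{NS}
G.~Nenciu and V.~Sordoni.
Semiclassical limit for multistate Klein--Gordon systems: almost invariant subspaces, and scattering theory.
\emph{J. Math. Phys.}, 45:3676--3696, 2004.

\bibitem{PST}
G.~Panati, H.~Spohn, and S.~Teufel.
Space-adiabatic perturbation theory.
\emph{Adv. Theor. Math. Phys.}, 7:145--204, 2003.

\bibitem{Sjostrand}
J.~Sj\"ostrand.
Projecteurs adiabatiques du point de vue pseudodiff\'erentiel.
\emph{C. R. Acad. Sci. Paris S\'er.~I Math.}, 317:217--220, 1993.

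\bibitem{Zworski}
M.~Zworski.
\emph{Semiclassical analysis}.
Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
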